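\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{A weight count for orbit closures of source-sink quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sutar bounded the homological degrees in the resolutions of $1$-step orbit closures of source-sink quivers from below by the Euler form. We prove her inequality by counting the factors of one exterior monomial, without the Littlewood--Richardson rule or Horn-type inequalities. In Dynkin type it follows that these orbit closures are normal and have rational singularities. The same count gives this conclusion for every orientation, a result of L\H{o}rincz and Weyman.
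\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $K$ be an algebraically closed field of characteristic zero. Let $Q$ be a finite quiver, with vertex set $Q_0$ and arrow set $Q_1$. The tail and head of an arrow $a$ are written $ta$ and $ha$. We call $Q$ \emph{source-sink} if no vertex is both a tail and a head. The \emph{Euler form}
\[
E_Q(u)=\sum_{x\in Q_0}u_x^2-\sum_{a\in Q_1}u_{ta}u_{ha}\qquad(u\in\mathbb Z^{Q_0})
\]
is positive definite for Dynkin quivers and positive semidefinite for extended Dynkin quivers. The representations of $Q$ with dimension vector $\alpha$ make up the vector space
\[
\Rep(Q,\alpha)=\bigoplus_{a\in Q_1}\Hom(K^{\alpha_{ta}},K^{\alpha_{ha}}),
\]
on which $\prod_x\GL_{\alpha_x}(K)$ acts by change of basis. We write $\overline O_V$ for the closure of the orbit of $V$.

For Dynkin quivers of types $A$ and $D$ these varieties are normal, by work of Abeasis, Del Fra and Kraft \cite{ADK}, Lakshmibai and Magyar \cite{LM}, and Bobi\'nski and Zwara \cite{BZ1,BZ2}. Sutar \cite{S} treated source-sink quivers of all Dynkin types, for orbit closures with a $1$-step desingularization. Her method extends Lascoux's resolution of determinantal varieties \cite{L} and her own work on type $A_3$ \cite{S3}. The terms of the resolution come from the irreducible summands of the exterior powers of a vector bundle $\xi$. Her main theorem \cite[Theorem 3.3]{S} says that the homological degree $D$ to which a summand contributes satisfies
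\[
D\ge E_Q(u)
\]
for an explicit vector $u$ attached to the summand.\footnote{The inequality is a statement about partitions and does not depend on the field. The characteristic is not specified in \cite{S}, but the geometric consequences are derived there from Bott's theorem, which requires characteristic zero.} L\H{o}rincz and Weyman \cite[Theorem 3.5]{LW} extended it to arbitrary orientations.

The purpose of this paper is to give a simpler proof. Both earlier proofs begin by attaching a partition to each arrow through Cauchy's formula. They form Littlewood--Richardson products at the vertices, return to the arrows by a Horn-type inequality, and then compare the rows and columns of each diagram. We replace all four steps with one observation. The highest weight of a summand of $\bigwedge^t\xi$ is the weight of some exterior monomial, and such a monomial has no repeated factor (Lemma \ref{count}). No partitions need be attached to the arrows, and no tensor product need be decomposed.

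The vector $u$ and the elementary calculation at a single vertex are Sutar's, and we include that calculation in full. The count in Lemma \ref{count} is classical for zero-one matrices. For one arrow it is a form of the easy half of the Gale--Ryser theorem, namely the nonnegativity of Ryser's structure matrix \cite{Ry}. When the ones fill a Young diagram it is \cite[Lemma 3.1]{S}. Testing the weights of an exterior power against a one-parameter subgroup is also familiar in invariant theory; see for instance \cite{SV}. Our contribution is to apply the count to the whole quiver at once, which makes the decompositions unnecessary.

Section \ref{sec2} fixes the setting. Section \ref{sec3} proves the inequality and its corollaries, and then treats other orientations. Section \ref{sec4} shows that the bounds are attained.

\section{Preliminaries}\label{sec2}

The two theorems quoted in this section explain what $D$ measures. They are needed for the corollaries, but not for the inequality.

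\subsection{The geometric technique}

Let $X$ be a vector space with coordinate ring $A$, and let $\cV$ be a smooth irreducible projective variety. Let $Z\subset X\times\cV$ be a subbundle of the trivial bundle, and let $\xi$ be the dual of the quotient bundle. Suppose that the projection $Z\to X$ is birational onto its image $Y$.

\begin{theorem}[{\cite[Theorems 5.1.2 and 5.1.3]{W}}]\label{geom}
There is a minimal complex $\bF_\bullet$ of graded free $A$-modules with
\[
\bF_i=\bigoplus_{j\ge0}H^j\bigl(\cV,{\textstyle\bigwedge^{i+j}}\xi\bigr)\otimes A(-i-j)
\]
that has the following properties. If $\bF_i=0$ for all $i<0$, then $\bF_\bullet$ resolves the normalization of $K[Y]$. If in addition $\bF_0=A$, then $Y$ is normal with rational singularities.
\end{theorem}

\subsection{Desingularization}

Write $\alpha=\beta+\gamma$ as a sum of dimension vectors. Take $X=\Rep(Q,\alpha)$ and $\cV=\prod_x\Gr(\beta_x,K^{\alpha_x})$, and let $Z$ be Schofield's incidence variety \cite{Sch},
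\[
Z=\{(V,(R_x)_x)\in X\times\cV \mid V(a)R_{ta}\subset R_{ha}\text{ for all }a\in Q_1\}.
\]
An orbit closure has a \emph{$1$-step desingularization} if some such $Z$ projects birationally onto it. Reineke's desingularizations \cite{Re} have this form when the directed partition has two parts. If $\cR_x$ and $\cQ_x$ are the tautological subbundle and quotient bundle at $x$, then
\[
\xi=\bigoplus_{a\in Q_1}\cR_{ta}\otimes\cQ_{ha}^*.
\]

Fix a point $(R_x)_x$ of $\cV$ and put $C_x=(K^{\alpha_x}/R_x)^*$. Then $\xi$ is the homogeneous bundle associated with the representation
\[
W=\bigoplus_{a\in Q_1}R_{ta}\otimes C_{ha}
\qquad\text{of}\qquad
L=\prod_{x\in Q_0}\GL(R_x)\times\GL(C_x).
\]
Thus $\bigwedge^t\xi$ is a direct sum of bundles associated with irreducible $L$-submodules of $\bigwedge^tW$. We call these bundles its \emph{summands}. A summand has the form
\begin{equation}\label{summand}
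\cM=\bigotimes_{x\in Q_0}S_{\mu(x)}\cR_x\otimes S_{\nu(x)}\cQ_x^*,
\end{equation}
where the family of partitions $(\mu(x),\nu(x))_x$ is the highest weight of the submodule. Partitions are extended by zeros whenever necessary.

Bott's algorithm at a vertex $x$ starts from the sequence
\[
(-\nu(x)_{\gamma_x},\dots,-\nu(x)_1,\ \mu(x)_1,\dots,\mu(x)_{\beta_x})
\]
and tries to make it non-increasing by exchanges $(m,n)\mapsto(n-1,m+1)$ of adjacent entries with $m<n$. After we add $(\gamma_x,\gamma_x-1,\dots,1-\beta_x)$, an exchange becomes an ordinary transposition, and the sequence becomes
\begin{equation}\label{shift}
(s_{\gamma_x},\dots,s_1,\ r_1,\dots,r_{\beta_x}),\qquad
s_j=j-\nu(x)_j,\quad r_i=\mu(x)_i-i+1.
\end{equation}
Each of the two blocks is strictly decreasing. So the algorithm succeeds exactly when no $r_i$ equals an $s_j$, and the number of exchanges is then
\[
N_x=\#\{(i,j)\mid r_i>s_j\}.
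\]
Call $\cM$ \emph{regular} if the algorithm succeeds at every vertex. In that case put
\[
N=\sum_{x\in Q_0}N_x,\qquad D(\cM)=t-N.
\]
Bott's theorem \cite[Corollary 4.1.9]{W} and the K\"unneth formula give the following.

\begin{theorem}\label{bott}
A summand that is not regular has no cohomology. A regular summand $\cM$ has cohomology only in degree $N$, and so contributes only to $\bF_{D(\cM)}$.
\end{theorem}

In \cite{S} a summand is referred to by the tuple $\underline\lambda=(\lambda(a))_{a\in Q_1}$ that indexes the term of Cauchy's formula containing it. There $t=\sum_a|\lambda(a)|$, so the number $D(\underline\lambda)$ of \cite{S} is our $D(\cM)$.

\section{Main results}\label{sec3}

We begin with the count, which is valid for every quiver.

\begin{lemma}\label{count}
For every summand \eqref{summand} of $\bigwedge^t\xi$ and every $u\in\mathbb Z_{\ge0}^{Q_0}$,
\[
\sum_{x\in Q_0}\sum_{i=1}^{u_x}\bigl(\mu(x)_i+\nu(x)_i\bigr)\le t+\sum_{a\in Q_1}u_{ta}u_{ha}.
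\]
\end{lemma}

\begin{proof}
Choose bases $(e_{x,i})_i$ of $R_x$ and $(f_{x,j})_j$ of $C_x$. The wedge products of $t$ distinct basis vectors $e_{ta,i}\otimes f_{ha,j}$ of $W$ form a weight basis of $\bigwedge^tW$. One of them therefore has weight $(\mu(x),\nu(x))_x$: it contains $e_{x,i}$ exactly $\mu(x)_i$ times and $f_{x,j}$ exactly $\nu(x)_j$ times.

Mark the letters $e_{x,i}$ and $f_{x,i}$ with $i\le u_x$. The left side counts the occurrences of marked letters in this monomial. Its $t$ factors are distinct, so at most $\sum_au_{ta}u_{ha}$ of them contain two marked letters. Each of the others contains at most one.
\end{proof}

Now let $Q$ be source-sink. At a source $x$ the space $C_x$ does not occur in $W$, so $\nu(x)=0$. Likewise $\mu(x)=0$ at a sink. Put
\[
(\kappa(x),c_x)=
\begin{cases}
(\mu(x),\gamma_x)&\text{if $x$ is a source},\\
(\nu(x),\beta_x)&\text{if $x$ is a sink},
\end{cases}
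\]
counting an isolated vertex as a source. Following \cite{S}, let $u_x$ be the largest $i\ge1$ with $\kappa(x)_i\ge c_x+i$, and let $u_x=0$ if there is none.

\begin{theorem}[Sutar]\label{main}
Let $Q$ be any source-sink quiver and let $\cM$ be a regular summand of $\bigwedge^t\xi$. Then $N=\sum_xc_xu_x$ and
\[
D(\cM)\ge E_Q(u).
\]
\end{theorem}

\begin{proof}
At a source the $s_j$ in \eqref{shift} are $1,\dots,\gamma_x$. Each $r_i$ avoids this interval, so it exceeds every $s_j$ if $i\le u_x$ and none otherwise. At a sink the $r_i$ are $0,\dots,1-\beta_x$. Each $s_j$ avoids this interval, so it lies below every $r_i$ if $j\le u_x$ and below none otherwise. In both cases $N_x=c_xu_x$.

The first $u_x$ parts of $\kappa(x)$ are all at least $c_x+u_x$. Hence, by Lemma \ref{count},
\begin{equation}\label{chain}
\sum_{x\in Q_0}u_x(c_x+u_x)\le\sum_{x\in Q_0}\sum_{i=1}^{u_x}\kappa(x)_i\le t+\sum_{a\in Q_1}u_{ta}u_{ha}.
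\end{equation}
The left side is $N+\sum_xu_x^2$, so $t-N\ge E_Q(u)$.
\end{proof}

\begin{remark}
Regularity is not used in \eqref{chain}. So the inequality holds for all summands if one takes $N=\sum_xc_xu_x$ as the definition of $N$ when Bott's algorithm fails.
\end{remark}

The next two statements are \cite[Corollaries 3.4 and 3.5]{S}.

\begin{corollary}\label{dynkin}
For a source-sink Dynkin quiver, every orbit closure with a $1$-step desingularization is normal with rational singularities, and $\bF_\bullet$ is the minimal free resolution of its coordinate ring.
\end{corollary}

\begin{proof}
Every regular summand has $D(\cM)\ge E_Q(u)\ge0$, so $\bF_i=0$ for $i<0$ by Theorem \ref{bott}. If $D(\cM)=0$, then $u=0$ because $E_Q$ is positive definite. This forces $N=0$, and hence $t=0$. Thus $\bF_0=H^0(\cV,\mathcal O_{\cV})\otimes A=A$, and Theorem \ref{geom} applies.
\end{proof}

\begin{corollary}\label{extended}
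For a source-sink extended Dynkin quiver and an orbit closure $\overline O_V$ with a $1$-step desingularization, $\bF_\bullet$ is the minimal free resolution of the normalization of $K[\overline O_V]$.
\end{corollary}

\begin{proof}
Since $E_Q$ is positive semidefinite, we again have $\bF_i=0$ for $i<0$. Apply Theorem \ref{geom}.
\end{proof}

The orientation was used only to count exchanges at a single vertex. A different count there removes the restriction.

\begin{proposition}\label{any}
Let $Q$ be any quiver and let $\cM$ be a regular summand of $\bigwedge^t\xi$. Let $v_x$ be the number of indices $1\le k\le\min(\beta_x,\gamma_x)$ with $\mu(x)_k+\nu(x)_k\ge2k$. Then $D(\cM)\ge E_Q(v)$, and $N=0$ if $v=0$.
\end{proposition}

\begin{proof}
Fix $x$ and use the notation \eqref{shift}. The differences
\[
r_k-s_k=\mu(x)_k+\nu(x)_k-(2k-1)
\]
decrease with $k$ and are positive exactly for $k\le v_x$. Consider a pair $(i,j)$ with $r_i>s_j$, and put $k=\min(i,j)$. Then $s_k\le s_j<r_i\le r_k$, so $k\le v_x$. Label the pair by $s_j$ if $i=k$, and by $r_i$ if $i>k$. By regularity, the pairs with a given $k$ receive distinct labels, and these are integers in $[s_k,r_k)$. Therefore
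\[
N_x\le\sum_{k=1}^{v_x}(r_k-s_k)=\sum_{k=1}^{v_x}\bigl(\mu(x)_k+\nu(x)_k\bigr)-v_x^2.
\]
In particular $N_x=0$ if $v_x=0$. Now sum over $x$ and apply Lemma \ref{count} to $v$.
\end{proof}

With $v$ in place of $u$, the proofs of Corollaries \ref{dynkin} and \ref{extended} apply unchanged to every orientation. These extensions are due to L\H{o}rincz and Weyman \cite[Theorems 3.6 and 3.7]{LW}, who also treat projections that are not birational. Their inequality evaluates $E_Q$ at a different vector, defined by Durfee squares, so Proposition \ref{any} is a substitute for it and not a restatement.

\section{Examples}\label{sec4}

\begin{example}
Let $Q$ be $1\to2$, the case of determinantal varieties. Put $c=\gamma_1$ and $d=\beta_2$, and take $m\ge1$ with $m+d\le\beta_1$ and $m+c\le\gamma_2$. By Cauchy's formula, the conjugate partitions
\[
\mu(1)=((m+c)^m,m^d),\qquad\nu(2)=((m+d)^m,m^c)
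\]
define a summand with $t=m^2+cm+dm$. It is regular, with $u=(m,m)$ and $N=cm+dm$. Hence $D(\cM)=m^2=E_Q(u)$.
\end{example}

\begin{example}
Take the quiver of type $E_6$ in \cite[Example 4.3]{S}. Its arrows are $1\to2$, $3\to2$, $3\to4$, $3\to6$ and $5\to4$, and
\[
\beta=(1,2,3,2,1,1),\qquad\gamma=(0,1,1,1,0,1).
\]
The submodule $(R_1\otimes C_2)\otimes\bigwedge^2(R_3\otimes C_2)\otimes\bigwedge^2(R_3\otimes C_6)$ of $\bigwedge^5W$ yields a summand whose nonzero partitions are
\[
\mu(1)=(1),\qquad\nu(2)=(3),\qquad\mu(3)=(2,1,1),\qquad\nu(6)=(2).
\]
It is regular, with $u=(1,1,1,0,0,1)$ and $N=4$. A monomial of this weight has five factors and eight marked letters, so it uses all three doubly marked basis vectors of $W$. Equality holds throughout \eqref{chain}, and $D(\cM)=1=E_Q(u)$. The summand gives a minimal generator of degree $5$ of the ideal of the orbit closure.
\end{example}

\begin{example}
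Let $Q$ have one vertex and one loop. Then $E_Q=0$, and $\xi=\cR\otimes\cQ^*$ is the cotangent bundle of the Grassmannian $\cV$. Proposition \ref{any} becomes the familiar vanishing $H^j(\cV,\Omega^t)=0$ for $j>t$. The bound is attained, since $H^t(\cV,\Omega^t)\ne0$ for $0\le t\le\dim\cV$.
\end{example}

\end{document}
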